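# A short self-contained proof of Orel's theorem on finite Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orel classified, under explicit conditions on the dimension, the maps of finite Minkowski space that send distinct light-like events to distinct light-like events. We prove his theorem from three textbook facts about quadratic forms. We do not use the theory of graph cores or Hoffman's bound, and we quote neither Lester's theorem nor any non-existence theorem for ovoids.

## 1. Introduction

Let $F=\mathbb F_q$ with $q$ odd, and let $Q$ be a nondegenerate quadratic form on $V=F^n$, where $n\ge4$. Points $u,v$ are *light-like*, written $u\sim v$, if $Q(u-v)=0$. In particular $v\sim v$. A map $\Phi:V\to V$ is a *preserver* if
$$u\sim v,\ u\ne v\quad\Longrightarrow\quad \Phi(u)\sim\Phi(v),\ \Phi(u)\neq\Phi(v).$$

A *clique* is a set of pairwise light-like points, and $\omega$ is the largest size of a clique. A vector $v$ is *null* if $Q(v)=0$. A *generator* is a maximal subspace of null vectors. An *ovoid* of the quadric $Q=0$ is a set of null one-dimensional subspaces such that each generator contains exactly one of them.

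**Theorem** (Orel [9, Theorem 3]). *Let $q\equiv3\pmod 4$, $n\ge4$, $M=\operatorname{diag}(1,-1,\dots,-1)$ and $Q(x)=x^\top Mx$.*

**(A)** *Assume one of the following:*

- *$n\equiv0\pmod4$;*
- *$n\ge7$ is odd;*
- *$n\equiv2\pmod 4$ and the hyperbolic quadric $Q^+_{n-1}(q)$ has no ovoid.*

*Then the preservers are exactly the maps*
$$\Phi(x)=aLx^\tau+x_0,\qquad a\in F^*,\quad x_0\in V,\quad \tau\in\operatorname{Aut}F,\quad L^\top ML=\pm M.\tag{1}$$
*Here $\tau$ acts entrywise, and the minus sign can occur only for even $n$.*

**(B)** *For every $n\ge 4$, if some preserver is not of the form (1), then some preserver has a clique of size $\omega$ as its image.*

For $n=7$, the arXiv version of [9] also assumes that $q>3$ is prime or that $Q_6(q)$ has no ovoid. We need neither assumption.

### Previous work

Orel's proof is the only complete one that I know. I compare with its arXiv version, which has four parts.

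1. The light-likeness graph is a core or has a complete core. This uses retractions, arc-transitivity of cores, and Witt's theorem for pairs of null vectors.
2. If $4\mid n$, the spectrum of the graph and Hoffman's bound exclude a complete core.
3. Otherwise a complete core yields an ovoid, by a strict form of the no-homomorphism lemma or by a further spectral argument. For odd $n$, ovoids are excluded by quoting Gunawardena and Moorhouse [6], O'Keefe and Thas [8], and Ball, Govaerts and Storme [3].
4. The bijective preservers are identified by quoting Lester [7].

For even $n$, part 1 also follows from the theorem of Cameron and Kazanidis on rank 3 graphs [5], or from Roberson's stronger theorem on strongly regular graphs [10]. Neither applies to odd $n$. The journal version of [9] gives an exact ovoid criterion in the hyperbolic case, quoted in [4, Theorem 3.11]. We recover it in the appendix.

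### What is new

The contribution is the proof.

- Part 1 becomes one short argument for all $n$. Its key observation is that a point outside a maximum clique, if light-like to one of its points, realises every value of $Q$ as a distance to that clique.
- Parts 2 and 3, including the theorems they quote, are replaced by one averaging lemma applied to a single fibre of a map. The case $4\mid n$ needs no eigenvalues and no point counts. All odd $n\ge7$ follow from one trace computation, so [3] and [8] are not needed at all.
- Part 4 is proved directly, without the fundamental theorem of affine or projective geometry.

Several ideas are borrowed. Shrinking a smallest image by a symmetry is the idea of [5]. Lemma 3 is the usual clique–coclique double count. Proposition 4(b) is an affine form of Thas's theorem on ovoids of elliptic quadrics [11]. The sign matrix and the integrality argument in Proposition 4(c) adapt the two-graph idea of [6]. Passing from null lines to null hyperplanes to parallelism, as in Section 5, is classical over the reals [1, 12].

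## 2. Preliminaries

In Sections 2–5, $q$ is any odd prime power and $Q$ is any nondegenerate form in $n\ge4$ variables. Put $B(u,v)=Q(u+v)-Q(u)-Q(v)$. We use the following standard facts [2, Chapter III].

**(F1)** All generators have the same dimension $r$, and $d=n-2r\in\{0,1,2\}$. In suitable coordinates $(x,y,z)\in F^r\times F^r\times F^d$,
$$Q=x\cdot y+Q_0(z),$$
where $Q_0$ vanishes only at $0$. For even $n$, we have $d=0$ (the *hyperbolic* case) exactly when $(-1)^{n/2}\det Q$ is a square.

**(F2)** A nondegenerate form in at least two variables takes every value in $F$.

**(F3)** If $Q(u)=Q(v)\ne0$, then some linear isometry maps $u$ to $v$.

Call a translate of a generator a *block*. Blocks are cliques. Conversely, the points of a clique through $0$ are null and pairwise orthogonal, so they lie in a generator. Thus every clique lies in a block, and $\omega=q^r$. A preserver is injective on cliques, so **it maps each block bijectively onto a block**.

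**Lemma 1.** *Let $e\neq0$ be null. There is a null vector $f$ with $B(e,f)=1$, and every vector is a sum of null vectors outside $\langle e\rangle$. In particular, the graph $(V,\sim)$ is connected.*

*Proof.* Choose $y$ with $B(e,y)=1$ and put $f=y-Q(y)e$. Then $f$ is null, $B(e,f)=1$, and $V=\langle e,f\rangle\oplus W$, where $W=\langle e,f\rangle^\perp$ is nondegenerate.

For $w\in W$, the vector $f_w=f+w-Q(w)e$ and its nonzero multiples are null and lie outside $\langle e\rangle$. The span of the $f_w$ contains $f=f_0$. It contains $e$, because $f_w+f_{-w}-2f_0=-2Q(w)e$. Hence it contains $W$ and equals $V$. ∎

## 3. A smallest image is a block

**Proposition 2.** *If some preserver is not bijective, then some preserver has a block as its image.*

*Proof.* Choose a preserver $\Phi$ whose image $X$ is as small as possible. Then $\Phi(a)=\Phi(b)$ for some $a\ne b$, and $\delta=Q(a-b)$ is nonzero.

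No two points $u,v\in X$ satisfy $Q(u-v)=\delta$. Otherwise (F3) gives an affine isometry $g$ with $g(u)=a$ and $g(v)=b$, and the preserver $\Phi\circ g\circ\Phi$ has a smaller image.

The set $X$ is connected and contains a block $C$. If $X\neq C$, then some $v\in X\setminus C$ is light-like to a point of $C$. After a translation, that point is $0$, so $C$ is a generator and $v$ is null. Since $C$ is maximal, $v\notin C^\perp$. Hence
$$u\longmapsto Q(u-v)=-B(u,v)$$
is a nonzero linear function on $C$. It takes the value $\delta$, a contradiction. ∎

## 4. Averaging over a fibre

A *transversal* is a set that meets every block in exactly one point. Translates of transversals are transversals, and distinct points of a transversal are never light-like.

If the image of a preserver is a block $C$, then it maps every block bijectively onto $C$, so its nonempty fibres are transversals. By Proposition 2, **if there is no transversal, then every preserver is bijective**.

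**Lemma 3.** *Let $I$ be a transversal. Then $|I\cap\Sigma|=|\Sigma|/q^r$ for each of the following sets $\Sigma$:*

- *the space $V$;*
- *a sphere $\{v:Q(v-c)=\rho\}$, where $\rho$ is a nonzero value of $Q_0$;*
- *a hyperplane $c+u^\perp$, where $\rho=Q(u)$ is a nonzero value of $Q_0$.*

*Proof.* Each $\Sigma$ contains a block. For spheres and hyperplanes, take the generator $U=\{(x,0,0):x\in F^r\}$ and a vector $u_0=(0,0,z)$ with $Q_0(z)=\rho$. The sphere contains $c+u_0+U$. Also $U\subseteq u_0^\perp$, so $u^\perp$ contains a generator by (F3).

The affine isometries preserving $\Sigma$ are transitive on it: use (F3) for spheres, and translations otherwise. So each point of $\Sigma$ lies in the same number $h\ge1$ of the $N$ blocks contained in $\Sigma$. Counting incidences gives $h|\Sigma|=Nq^r$ and $h|I\cap\Sigma|=N$. ∎

**Proposition 4.** *Suppose that a transversal $I$ exists. Then:*

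(a) *the quadric $Q=0$ has an ovoid;*

(b) *$d\ne2$;*

(c) *if $d=1$, then $r\le2$.*

*Proof.* (a) Translate $I$ so that $0\notin I$. Each generator contains exactly one vector of $I$, so the null vectors in $I$ span the members of an ovoid.

(b) Suppose $d=2$, and translate $I$ so that $0\in I$. The set $K$ of null vectors then meets $I$ only in $0$. By (F2), Lemma 3 applies to every sphere $Q(v)=\rho$ with $\rho\ne0$. Subtracting these spheres from $V$ gives
$$1=|I\cap K|=|K|/q^r.$$
So $K$ is a single generator, contrary to Lemma 1.

(c) Multiplying $Q$ by a nonzero constant does not change the blocks, so we may assume $Q=x\cdot y+z^2$. Let $\rho$ be a nonzero square. The equation $Q=\rho$ has $q^r$ solutions $(y,z)$ for each $x\ne0$, and $2q^r$ for $x=0$. This makes $q^r(q^r+1)$ in all. By Lemma 3, $|I|=q^{r+1}$, each sphere in that lemma contains $q^r+1$ points of $I$, and each hyperplane in it contains $q^r$.

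Let $\chi$ be the quadratic character of $F$, with $\chi(0)=0$. Consider the real symmetric matrix
$$S=\big(\chi(Q(a-b))\big)_{a,b\in I}.$$
Its diagonal is zero and its other entries are $\pm1$. Counting on the spheres centred at $a$ shows that row $a$ has
$$k=\tfrac{q-1}{2}(q^r+1)$$
entries $+1$. So every row sum is $2k-(q^{r+1}-1)=q-q^r$.

To compute $S^2$, fix distinct $a,b\in I$ and put $\delta=Q(a-b)$. For $t\in F^*$ let
$$A_t=\{v\in V:Q(v-a)=t\,Q(v-b)\}.$$
The sets $I\cap A_t$ partition $I\setminus\{a,b\}$, and $S_{ab}S_{av}S_{vb}=\chi(t\delta)$ for $v\in I\cap A_t$. The set $A_1$ is a translate of $(a-b)^\perp$. For $t\ne1$, completing the square shows that $A_t$ is the sphere
$$Q\Big(v-\frac{a-tb}{1-t}\Big)=\frac{t\delta}{(1-t)^2}.$$
Thus, when $\chi(t\delta)=1$, the set $A_t$ contains $q^r+1$ points of $I$ if $t\ne1$, and $q^r$ if $t=1$. The value $t=1$ satisfies $\chi(t\delta)=1$ exactly when $S_{ab}=1$. So $k-\frac12(1+S_{ab})$ of the $q^{r+1}-2$ products $S_{ab}S_{av}S_{vb}$ equal $+1$, and the rest equal $-1$. Summing them,
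$$S_{ab}\,(S^2)_{ab}=2k-1-S_{ab}-(q^{r+1}-2)=q-q^r-S_{ab}.$$
Also $(S^2)_{aa}=q^{r+1}-1$. With $E$ the identity matrix and $J$ the all-ones matrix, these equations say that
$$(S-qE)(S+q^rE)=-J.$$

The all-ones vector is an eigenvector of $S$ with eigenvalue $q-q^r$. On its orthogonal complement, every eigenvalue is $q$ or $-q^r$. If $-q^r$ occurs $m$ times, then
$$0=\operatorname{tr}S=(q-q^r)+(q^{r+1}-1-m)q-mq^r,$$
and therefore
$$m+1=\frac{q^{r+1}+1}{q^{r-1}+1}=q^2-\frac{q^2-1}{q^{r-1}+1}.$$
For $r\ge3$ the last fraction lies strictly between $0$ and $1$, which is impossible. ∎

## 5. Bijective preservers

The next statement is the case of Lester's theorem [7] that we need.

**Proposition 5.** *Let $\Phi$ be a bijective preserver with $\Phi(0)=0$. Then there are $\tau\in\operatorname{Aut}F$ and $\kappa\in F^*$ such that $\Phi$ is $\tau$-semilinear and $Q(\Phi v)=\kappa\,\tau(Q(v))$ for all $v$.*

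*Proof.* The map $\Phi$ permutes the finite set of light-like pairs, so $u\sim v$ if and only if $\Phi u\sim\Phi v$. A *null line* is a set $a+\langle e\rangle$ with $e\ne0$ null.

*Step 1: $\Phi$ maps null lines onto null lines.* It suffices to show that the line through distinct points $a\sim b$ is
$$\{v: v\sim u\text{ for every }u\text{ with }u\sim a\text{ and }u\sim b\}.$$
Take $a=0$ and $b=e$. Then $u$ ranges over the null vectors in $e^\perp$, so the displayed set contains $\langle e\rangle$. Conversely, let $v$ lie in that set. Taking $u=0$ and $u=e$ gives $Q(v)=B(v,e)=0$. If $v\notin\langle e\rangle$, choose $y\in e^\perp$ with $B(y,v)=1$. Then $u=y-Q(y)v$ is a null vector in $e^\perp$ with $Q(v-u)=-1$, a contradiction.

*Step 2: $\Phi$ preserves parallelism of null lines.* Let $\ell=a+\langle e\rangle$ be a null line, and put $H(\ell)=a+e^\perp$. Since
$$Q(v-a-\lambda e)=Q(v-a)-\lambda B(v-a,e),$$
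a point $v$ lies outside $H(\ell)$ exactly when it is light-like to just one point of $\ell$. Hence $\Phi(H(\ell))=H(\Phi\ell)$. Two null lines are parallel exactly when their hyperplanes are equal or disjoint, and $\Phi$ preserves this condition.

*Step 3: $\Phi$ is additive.* Let $e,f$ be linearly independent null vectors. By Steps 1 and 2, the parallelogram $v,\ v+e,\ v+e+f,\ v+f$ maps to a nondegenerate parallelogram. So
$$\Phi(v+f+e)-\Phi(v+f)=\Phi(v+e)-\Phi(v).$$
Fix $e$ and vary $f$. By Lemma 1, $\Phi(v+e)-\Phi(v)$ does not depend on $v$, so it equals $\Phi(e)$. Every vector is a sum of null vectors, so $\Phi$ is additive.

*Step 4: the field automorphism.* Take $e,f,W$ as in the proof of Lemma 1. Put $\kappa=B(\Phi e,\Phi f)$, which is nonzero because $e\not\sim f$. By Steps 1 and 3,
$$\Phi(\lambda e)=\tau(\lambda)\Phi e,\qquad \Phi(\mu f)=\sigma(\mu)\Phi f,$$
where $\tau$ and $\sigma$ are additive bijections of $F$ fixing $1$. By Step 2, $\Phi(W)$ is orthogonal to $\Phi e$ and $\Phi f$. So for $v=\lambda e+\mu f+w$ with $w\in W$,
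$$Q(v)=\lambda\mu+Q(w),\qquad Q(\Phi v)=\kappa\,\tau(\lambda)\sigma(\mu)+Q(\Phi w).\tag2$$
These two expressions vanish together. Taking $\mu=1$ and $\lambda=-Q(w)$ gives $Q(\Phi w)=\kappa\,\tau(Q(w))$. For arbitrary $\lambda,\mu$, (F2) provides $w\in W$ with $Q(w)=-\lambda\mu$, and so $\tau(\lambda)\sigma(\mu)=\tau(\lambda\mu)$. Setting $\lambda=1$ gives $\sigma=\tau$. Thus $\tau$ is a field automorphism, and (2) becomes $Q(\Phi v)=\kappa\,\tau(Q(v))$.

By additivity, $B(\Phi u,\Phi v)=\kappa\,\tau(B(u,v))$. Hence $\Phi(\lambda u)-\tau(\lambda)\Phi u$ is orthogonal to $\Phi(V)=V$, so it is zero. ∎

## 6. Proof of the Theorem

Now let $Q(x)=x^\top Mx$ and $q\equiv3\pmod 4$. Then $-1$ is a nonsquare, and $Q(x^\tau)=\tau(Q(x))$ for every $\tau\in\operatorname{Aut}F$.

The maps (1) are bijective preservers, since $Q(\Phi u-\Phi v)=\pm a^2\tau(Q(u-v))$. Conversely, by Proposition 5, a bijective preserver has the form $x\mapsto Px^\tau+x_0$ with $P^\top MP=\kappa M$. Writing $\kappa=\pm a^2$ and $L=a^{-1}P$ gives (1). For odd $n$, the equation $L^\top ML=-M$ would give $(\det L)^2=-1$, which is impossible.

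So the maps (1) are exactly the bijective preservers, and (B) is Proposition 2.

For (A), it remains to see that there is no transversal. For even $n$ we have $\det M=-1$, so (F1) determines $d$.

- If $n\equiv0\pmod4$, then $d=2$, and Proposition 4(b) applies.
- If $n\ge7$ is odd, then $d=1$ and $r\ge3$, and Proposition 4(c) applies.
- If $n\equiv2\pmod4$, then $d=0$, so the quadric $Q=0$ is $Q^+_{n-1}(q)$, and Proposition 4(a) applies. ∎

## Appendix: the exact ovoid criterion

This criterion is not needed above. Its hyperbolic case is due to Orel (see [4, Theorem 3.11]). It shows that $Q^+_{n-1}(q)$ may be replaced by $Q^+_{n+1}(q)$ in (A), and that the resulting condition is also necessary.

**Proposition 6.** *A non-bijective preserver exists if and only if the quadric of the form $\hat Q(v,\alpha,\beta)=Q(v)-\alpha\beta$ on $V\oplus F^2$ has an ovoid.*

*Proof.* A non-bijective preserver yields a transversal by Section 4. Conversely, given a transversal $I$ and a generator $U$, each vector is uniquely $i+u$ with $i\in I$ and $u\in U$. The map $i+u\mapsto u$ is a non-bijective preserver, because its image is a clique and its fibres are transversals.

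The generators of $\hat Q$ have dimension $r+1$. The null vectors with $\alpha=1$ are $\hat v=(v,1,Q(v))$, and $\hat u\perp\hat v$ exactly when $u\sim v$. Put $p=\langle(0,0,1)\rangle$, so that $p^\perp$ is the hyperplane $\alpha=0$.

A generator through $p$ contains no $\hat v$. Any other generator is not contained in $p^\perp$, so it contains exactly $q^r$ vectors $\hat v$, and the corresponding $v$ form a block. Every block arises in this way, since its lift spans a null subspace. An ovoid through $p$ has no other member in $p^\perp$. Hence the ovoids through $p$ are exactly the sets $\{p\}\cup\{\langle\hat v\rangle:v\in I\}$ with $I$ a transversal.

By Witt's theorem, isometries are transitive on nonzero null vectors, so any ovoid can be moved to contain $p$. ∎

## References

1. A. D. Alexandrov, A contribution to chronogeometry, *Canad. J. Math.* 19 (1967), 1119–1128.
2. E. Artin, *Geometric Algebra*, Interscience, 1957.
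3. S. Ball, P. Govaerts and L. Storme, On ovoids of parabolic quadrics, *Des. Codes Cryptogr.* 38 (2006), 131–145.
4. J. Bamberg, M. Giudici, J. Lansdown and G. F. Royle, Separating rank 3 graphs, arXiv:2211.02326.
5. P. J. Cameron and P. A. Kazanidis, Cores of symmetric graphs, *J. Aust. Math. Soc.* 85 (2008), 145–154.
6. A. Gunawardena and G. E. Moorhouse, The non-existence of ovoids in $O_9(q)$, *European J. Combin.* 18 (1997), 171–173.
7. J. A. Lester, Cone preserving mappings for quadratic cones over arbitrary fields, *Canad. J. Math.* 29 (1977), 1247–1253.
8. C. M. O'Keefe and J. A. Thas, Ovoids of the quadric $Q(2n,q)$, *European J. Combin.* 16 (1995), 87–92.
9. M. Orel, On Minkowski space and finite geometry, arXiv:1410.1979; *J. Combin. Theory Ser. A* 148 (2017), 145–182. Theorem numbers refer to the arXiv version.
10. D. E. Roberson, Homomorphisms of strongly regular graphs, arXiv:1601.00969.
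11. J. A. Thas, Ovoids and spreads of finite classical polar spaces, *Geom. Dedicata* 10 (1981), 135–143.
12. E. C. Zeeman, Causality implies the Lorentz group, *J. Math. Phys.* 5 (1964), 490–493.
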